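\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\cO{\mathcal O}

\begin{document}

\title{The local Cayley--Bedregal class from A'Campo's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Callejas-Bedregal, Caraballo, Morgado and Seade computed the Milnor class of the hypersurface $\sum_i\varphi_if_i=0$ over an isolated singular point of a complete intersection $\{f_1=\dots=f_r=0\}$. The answer involves the Milnor numbers of general subsystems of the equations. We give a short local proof. A single log resolution of the ideal $(f_1,\dots,f_r)$ resolves both the hypersurface and the general subsystems, and A'Campo's formula turns the computation into an exchange of two Euler integrals. No projective model, global comparison of Milnor classes or stratification theory is needed.

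We also shorten the proof of their comparison of Hirzebruch--Milnor classes, by pulling it back to the total space of the bundle. This removes the assumption that the ambient variety is complete.
\end{abstract}
\maketitle

\section*{Introduction}

The Milnor class of a hypersurface is built from the Euler characteristics of its local Milnor fibres \cite{PP}. To bring complete intersections within reach of such formulas, Callejas-Bedregal, Morgado and Seade \cite{CBMS} used the Cayley trick. Let $Z$ be the zero scheme of a regular section $s$ of a rank-$r$ bundle $E$ on a complex $n$-manifold $M$. Its Cayley hypersurface is
\[
X=\{(w,[\varphi]):\varphi(s(w))=0\}\subset\PP(E^\vee).
\]
Aluffi \cite{AluffiCSM} showed that the Milnor classes of $X$ and $Z$ have the same image in $M$.

Callejas-Bedregal, Caraballo, Morgado and Seade \cite{CCMS} recently obtained two refinements. The first concerns an isolated singular point $x$ of $Z$, of corank $c$. Over $x$ the hypersurface is singular along a linear space $S_x\simeq\PP^{c-1}$, with hyperplane class $H$. They prove that its Milnor class there is
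\[
\mathfrak M_x=\mu_0[pt]+\sum_{k=1}^{c-1}(-1)^k\mu_k\,(1+H)^{k-1}\cap[\PP^k],
\]
where $\mu_k$ is the Milnor number of $r-k$ general linear combinations of the equations \cite[Theorem~3.6]{CCMS}.

Their proof passes through global geometry. Finite determinacy and Artin approximation realize the germ as the only singularity of a projective complete intersection. On that model, the degree of $\mathfrak M_x$ is found by combining Aluffi's comparison, the Parusi\'nski--Pragacz theorem and the formula of Seade and Suwa for isolated singularities. The other components require a Whitney stratification, Thom's condition, and non-characteristic restriction of vanishing cycles and of Chern classes. The sequel \cite{MS} relies on the same argument, and we know of no other.

Here we compute all the components at once, on the germ itself. Let $F_{x,\varphi}$ be the Milnor fibre of $X$ at $(x,[\varphi])$. For general generators $f_1,\dots,f_r$ we show that
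\[
\int_{\varphi=[u_1:\dots:u_{j-1}:1:0:\dots:0]}\chi(F_{x,\varphi})\,d\chi=\chi(F_j),
\]
where $F_j$ is the Milnor fibre of $f_j$ on $\{f_1=\dots=f_{j-1}=0\}$ (Proposition~\ref{p:cell}). On a log resolution of the ideal, both sides are integrals over the exceptional fibre. The integrands agree because the complement of an affine hyperplane has Euler characteristic zero. The integrals on the left determine the class, and Theorem~\ref{t:local} follows. The inputs are resolution of singularities, Bertini's theorem and A'Campo's formula; none of the results listed in the previous paragraph is used. The theorem of \cite{CCMS} also identifies $\mu_0$ with Parusi\'nski's generalized Milnor number. We check that clause separately, by an index count in a Milnor ball (Lemma~\ref{l:Par}).

The second refinement is the identity
\[
p_*\mathcal M_{y*}(X)=(-y)^{r-1}\,i_*\mathcal M_{y*}(Z)
\]
between Hirzebruch--Milnor classes, pushed forward to a complete algebraic $M$ \cite[Theorem~4.4]{CCMS}. Its motivic half is a count of fibres, which we keep. Its virtual half is proved in \cite{CCMS} with universal power series, general sections and the cohomology of Grassmannians. We replace these by the observation that, on the total space of $E$, the tautological section is already transverse (Theorem~\ref{t:hirz}).

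Several ingredients have antecedents. Van Proeyen and Veys \cite{VV} extended A'Campo's formula to ideals by means of a principalization, and Mart\'in-Morales, Veys and Vos \cite{MVV} combined this with general linear combinations of the generators, for monomial curves. Musta\c t\u a \cite{Mus} compared an ideal with the function $\sum_i\varphi_if_i$ at the level of Bernstein--Sato polynomials. Our exchange of integrals is the usual device for inverting a topological Radon transform \cite{Viro,Schapira}. The recovery of Chern classes from linear sections is taken from Aluffi \cite{AluffiEuler}. Passing to a tautological section is a standard technique for degeneracy loci \cite[Chapter~14]{Ful}.

\section{Euler integrals and Chern classes}

\subsection{The Cayley hypersurface}

Let $p:\PP(E^\vee)\to M$ be the bundle of lines in $E^\vee$, and let $i:Z\hookrightarrow M$ be the inclusion. The hypersurface $X$ is the zero scheme of the section $\hat s(w,[\varphi])=\varphi(s(w))$ of $\cO(1)$. In a local frame, $s=f=(f_1,\dots,f_r)$ and $\hat s=\sum_i\varphi_if_i$. Differentiation in $\varphi$ and in $w$ gives
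\begin{equation}\label{f:sing}
\operatorname{Sing}X=\Bigl\{(w,[\varphi]):\ f(w)=0,\ \ \sum_i\varphi_i\,df_i(w)=0\Bigr\}.
\end{equation}
Hence $X$ is nonsingular whenever $s$ is transverse to the zero section.

\subsection{A'Campo's formula}

The Euler integral of a constructible function $\alpha$ on a complex algebraic variety is $\int\alpha\,d\chi=\sum_a a\,\chi(\alpha^{-1}(a))$. Integration along the fibres of a morphism preserves constructibility and satisfies Fubini's theorem \cite{MacP,Viro}.

Suppose that a function $e$ on a manifold vanishes at $z$ and is a unit times a monomial in suitable coordinates centred at $z$. Define its \emph{weight} by
\[
m_e(z)=\begin{cases}
a&\text{if the monomial is the $a$th power of one coordinate,}\\
0&\text{if it involves at least two coordinates.}
\end{cases}
\]
This is the Euler characteristic of the Milnor fibre of $e$ at $z$. If $u$ is either a unit at $z$ or a coordinate absent from the monomial, then by definition
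\begin{equation}\label{f:weight}
m_{eu}(z)=\begin{cases}m_e(z)&\text{if }u(z)\neq0,\\0&\text{if }u(z)=0.\end{cases}
\end{equation}

Let $g$ be a holomorphic function on a complex space $W$, with $g(w)=0$ and Milnor fibre $F_{g,w}$. Let $\sigma:\widetilde W\to W$ be a proper map from a manifold which is an isomorphism over $\{g\ne0\}$, and assume that $g\circ\sigma$ is locally a unit times a monomial. A'Campo's formula \cite{AC} states that
\begin{equation}\label{f:AC}
\chi(F_{g,w})=\int_{\sigma^{-1}(w)}m_{g\circ\sigma}\,d\chi .
\end{equation}
The space $W$ may be singular: the formula is the Euler characteristic of the stalk at $w$ of the proper base change isomorphism for nearby cycles \cite[Proposition~4.2.11 and \S6.1]{Dimca}.

\subsection{Chern classes on a projective space}

MacPherson's transformation $c_*$ from constructible functions to homology is additive, commutes with proper push-forward, and sends $\mathbf 1_W$ to $c(TW)\cap[W]$ when $W$ is nonsingular \cite{MacP}.

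Put $P=\PP((\C^r)^\vee)$, with hyperplane class $H$, and write $[\PP^k]$ for the class of a linear subspace of dimension $k$. A complete flag
\[
(\C^r)^\vee=L_0\supset L_1\supset\dots\supset L_r=0
\]
divides $P$ into the cells $A_k=\PP(L_k)\setminus\PP(L_{k+1})\simeq\C^{r-k-1}$, for $0\le k<r$. The next lemma is a form of \cite[Theorem~1.1]{AluffiEuler}, written in the basis used in \cite{CCMS}.

\begin{lemma}\label{l:cells}
Let $\alpha$ be a constructible function on $P$, and put $\mathfrak a=(1+H)^{-1}\cap c_*(\alpha)$. For a general flag, the integers $a_k=\int_{A_k}\alpha\,d\chi$ satisfy
\[
\deg\Bigl(\frac{H^k}{(1+H)^k}\cap\mathfrak a\Bigr)=a_k,
\qquad
\mathfrak a=\sum_{k=0}^{r-1}a_k\,(1+H)^{k-1}\cap[\PP^k].
\]
\end{lemma}

\begin{proof}
By resolution and induction on the dimension of the support, $\alpha$ is an integral combination of functions $q_*\mathbf 1_W$, with $q:W\to P$ and $W$ nonsingular and projective. So assume $\alpha=q_*\mathbf 1_W$. By Bertini's theorem, $W_k=q^{-1}\PP(L_k)$ is nonsingular with normal bundle $q^*\cO(1)^{\oplus k}$. Adjunction and Gauss--Bonnet give
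\[
\int_{\PP(L_k)}\alpha\,d\chi=\chi(W_k)=\deg\Bigl(\frac{H^k}{(1+H)^k}\cap c_*(\alpha)\Bigr).
\]
Subtracting the same equality for $k+1$ proves the first formula. The second follows because the classes $(1+H)^{l-1}\cap[\PP^l]$ form a basis of $H_{2*}(P,\Z)$, and the coefficient of $H^l$ in $H^k(1+H)^{l-k-1}$ is $\delta_{kl}$.
\end{proof}

\section{The class over an isolated singular point}

Fix $x\in Z$ and a frame of $E$ near $x$, so that $s=(f_1,\dots,f_r)$ and $p^{-1}(x)=P$. Let $F_{x,\varphi}$ be the Milnor fibre at $(x,[\varphi])$ of a local equation of $X$.

\subsection{Integration over a cell}

Make a general constant change of frame, and let $L_k$ be the span of the first $r-k$ coordinate forms. This produces a general flag, with cells
\[
A_{r-j}=\{[u_1:\dots:u_{j-1}:1:0:\dots:0]\},\qquad 1\le j\le r.
\]
Put $Z_j=\{f_1=\dots=f_j=0\}$, so that $Z_0$ is the ambient germ and $Z_r=Z$. Let $F_j$ be the Milnor fibre at $x$ of $f_j|_{Z_{j-1}}$.

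\begin{proposition}\label{p:cell}
For $1\le j\le r$ the following hold.
\begin{enumerate}
\item Near $x$, the forms $df_1,\dots,df_j$ are independent along $Z_j\setminus Z$.
\item The function $[\varphi]\mapsto\chi(F_{x,\varphi})$ is constructible on $P$, and
\[
\int_{A_{r-j}}\chi(F_{x,\varphi})\,d\chi=\chi(F_j).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On a small neighbourhood $V$ of $x$, take a log resolution $\pi:\widetilde V\to V$ of the ideal of $Z$, beginning with the blow-up of $x$ \cite{Hir,BM}. Thus $\pi$ is proper and is an isomorphism over $V\setminus Z$, the space $\widetilde V$ is nonsingular, and the ideal pulls back to that of a divisor $D$ whose support has simple normal crossings. The fibre $Y=\pi^{-1}(x)$ is projective and is a union of components of $D$. Locally
\[
f\circ\pi=e\cdot(v_1,\dots,v_r),
\]
where $e$ is a monomial equation of $D$ and the $v_i$ have no common zero. They define a morphism $[v]:\widetilde V\to\PP^{r-1}$. Write $m=m_e$, a constructible function on $Y$.

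Apply Bertini's theorem to $[v]$ on the finitely many intersections of components of $D$ that lie in $Y$. Since the frame is general, we obtain at every $z\in Y$:
\begin{itemize}
\item[$(*)$] the coordinates occurring in $e$, together with those $v_i$ that vanish at $z$, are part of a coordinate system at $z$.
\end{itemize}
This condition is open and $\pi$ is proper, so after shrinking $V$ it holds on all of $\widetilde V$. As $e$ is a unit over $V\setminus Z$, this proves (1).

We now use \eqref{f:AC} twice. First take $\sigma=\pi\times\mathrm{id}:\widetilde V\times P\to V\times P$. In a chart of $P$, the equation of $X$ pulls back to $e\cdot\varphi(v)$. Where $\varphi(v)$ vanishes, its derivative along $P$ is nonzero, because $v\neq0$. It is therefore a coordinate independent of those of $\widetilde V$, and \eqref{f:weight} and \eqref{f:AC} give
\begin{equation}\label{f:first}
\chi(F_{x,\varphi})=\int_{Y\cap\{\varphi(v)\neq0\}}m\,d\chi .
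\end{equation}
In particular, this function of $[\varphi]$ is constructible.

Next take for $\sigma$ the restriction $\{v_1=\dots=v_{j-1}=0\}\to Z_{j-1}$ of $\pi$. It is proper and is an isomorphism outside $Z$, hence over $\{f_j\ne0\}$. By $(*)$ its source is nonsingular, $e$ restricts to the same monomial, and \eqref{f:weight} applies to $f_j\circ\sigma=e\,v_j$. Thus
\begin{equation}\label{f:second}
\chi(F_j)=\int_{Y\cap\{v_1=\dots=v_{j-1}=0,\ v_j\neq0\}}m\,d\chi .
\end{equation}

Integrate \eqref{f:first} over $A_{r-j}$ and exchange the order of integration:
\[
\int_{A_{r-j}}\chi(F_{x,\varphi})\,d\chi
=\int_Y m\cdot\chi\Bigl\{u\in\C^{j-1}:\ v_j+\sum_{i<j}u_iv_i\neq0\Bigr\}\,d\chi .
\]
If $v_1=\dots=v_{j-1}=0$ and $v_j\ne0$, the set in braces is $\C^{j-1}$ and has $\chi=1$. Otherwise it is empty or the complement of an affine hyperplane, and has $\chi=0$. So the integral equals \eqref{f:second}.
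\end{proof}

\subsection{Parusi\'nski's number}

From now on $x$ is an isolated singular point of $Z$, of corank $c=r-\operatorname{rank}(ds_x)$. By \eqref{f:sing}, the singular set of $X$ over a neighbourhood of $x$ is a linear subspace $S_x\simeq\PP^{c-1}$ of $P$.

We recall the definition of the Milnor number \cite{Hamm}. For a small closed ball $B$ about $x$, the set $Z\cap B$ is contractible and $f|_{\partial B}$ is a submersion along $Z\cap\partial B$. For a small regular value $t$, the fibre $B\cap f^{-1}(t)$ is homotopy equivalent to a wedge of $\mu(Z,x)$ spheres of dimension $n-r$, so that
\begin{equation}\label{f:Hamm}
\chi(B\cap f^{-1}(t))-1=(-1)^{n-r}\mu(Z,x).
\end{equation}

Let $\nabla$ be the Chern connection of a Hermitian metric on $\cO(1)$. Parusi\'nski's number $\mu(X,S_x)$ is the intersection index, near $S_x$, of the section $\nabla\hat s$ of $T^*\PP(E^\vee)\otimes\cO(1)$ with the zero section; it is independent of the metric \cite[\S1]{Par}. The following lemma is needed only for the clause of Theorem~\ref{t:local} that mentions this number. It is a local analogue of \cite[Proposition~1.6]{Par}, combined with the count of fibres in \cite[Theorem~3.4]{CCMS}.

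\begin{lemma}\label{l:Par}
One has $\mu(X,S_x)=\mu(Z,x)$.
\end{lemma}

\begin{proof}
Work on $U=B\times P$, with the Fubini--Study metric on $\cO(1)$. For $t\in\C^r$ let $X_t\subset U$ be the zero set of $\hat s_t=\varphi(f-t)$, and put $\rho_t=\|\hat s_t\|^2$. Then
\begin{equation}\label{f:grad}
\partial\rho_t=\langle\nabla\hat s_t,\hat s_t\rangle .
\end{equation}
Along $X_0\cap\partial U$, the map $\nabla\hat s_0:T\partial U\to\cO(1)$ is onto: vary $\varphi$ where $f\ne0$, and vary the point of $\partial B$ where $f=0$. The real analytic function $\rho_0$ has finitely many critical values on $U$. Put $N_t=\{\rho_t\le\delta\}$, with $\delta>0$ so small that this surjectivity holds on $N_0\cap\partial U$ and $\rho_0$ has no critical value in $(0,\delta]$.

Let $t$ be a sufficiently small regular value of $f|_B$. Surjectivity persists for $\nabla\hat s_t$ on $N_t\cap\partial U$. By \eqref{f:grad}, neither $\rho_0|_{\partial U}$ nor $\rho_t|_{\partial U}$ has a critical value in $(0,\delta]$. Hence $N_t$ is homeomorphic to $N_0$, which deformation retracts onto each of the neighbourhoods $\{\rho_0\le\varepsilon\}$ of $X_0$, $0<\varepsilon<\delta$. It follows that $\chi(N_t)=\chi(X_0)$.

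The zero set of $\nabla\hat s_0$ in $N_0$ is $S_x$, so $\mu(X,S_x)$ is the total index of its perturbation $\nabla\hat s_t$ in $N_t$. By \eqref{f:sing}, this section has no zero on $X_t$. Off $X_t$, formula \eqref{f:grad} identifies it with $\operatorname{grad}\rho_t$ through a conjugate-linear isomorphism of bundles of rank $n+r-1$. By Morse theory, the total index of this gradient on $N_t\setminus X_t$ is $\chi(N_t)-\chi(X_t)$, with no contribution from $\partial U$. Therefore
\[
\mu(X,S_x)=(-1)^{n+r-1}\bigl(\chi(X_0)-\chi(X_t)\bigr).
\]
The projection $X_t\to B$ is a $\PP^{r-1}$-bundle over $f^{-1}(t)$ and a $\PP^{r-2}$-bundle over the rest. So $\chi(X_t)=r-1+\chi(B\cap f^{-1}(t))$, and likewise $\chi(X_0)=r$. Now use \eqref{f:Hamm}.
\end{proof}

\subsection{The local class}

The Milnor function of $X$ restricts on $P$ to
\[
\hat\mu([\varphi])=(-1)^{n-r}\bigl(\chi(F_{x,\varphi})-1\bigr),
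\]
which vanishes outside $S_x$. Following \cite{PP,CCMS}, the local Milnor class is defined as
\[
\mathfrak M_x=(1+H)^{-1}\cap c_*(\hat\mu|_{S_x})\in H_{2*}(S_x,\Z).
\]

\begin{theorem}[{\cite[Theorem~3.6]{CCMS}}]\label{t:local}
Let $x$ be an isolated singular point of $Z$, of corank $c$. Let $L_0\supset\dots\supset L_{c-1}$ be a general flag in $(\C^r)^\vee$, with $L_k$ of codimension $k$. The equations $\varphi(f)=0$, $\varphi\in L_k$, define an isolated complete intersection singularity at $x$, of dimension $n-r+k$. If $\mu_k$ denotes its Milnor number, then
\begin{gather}
\mathfrak M_x=\mu_0[pt]+\sum_{k=1}^{c-1}(-1)^k\mu_k\,(1+H)^{k-1}\cap[\PP^k],\label{f:class}\\
\deg\Bigl(\frac{H^k}{(1+H)^k}\cap\mathfrak M_x\Bigr)=(-1)^k\mu_k\qquad(0\le k\le c-1).\label{f:moments}
\end{gather}
The top component of $\mathfrak M_x$ is $(-1)^{c-1}\mu_{c-1}[S_x]$, and
\[
\deg(\mathfrak M_x)_0=\mu(Z,x)=\mu(X,S_x).
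\]
\end{theorem}

\begin{proof}
Take the flag from a general frame as above, and put $j=r-k$. The germ defined by $L_k$ is $Z_j$. It is a complete intersection, since $f_1,\dots,f_j$ is the beginning of a regular sequence. The forms $df_1,\dots,df_j$ are independent on $Z_j\setminus Z$ by Proposition~\ref{p:cell}(1), and on $Z\setminus\{x\}$ by hypothesis. So $Z_j$ is nonsingular away from $x$, and $F_j$ is its Milnor fibre. Proposition~\ref{p:cell}(2), the equality $\chi(A_k)=1$ and \eqref{f:Hamm} for $Z_j$ give
\[
\int_{A_k}\hat\mu\,d\chi=(-1)^{n-r}\bigl(\chi(F_{r-k})-1\bigr)=(-1)^k\mu_k .
\]
For $k\geq c$ the integral is zero, because $\PP(L_k)$ misses $S_x$. Lemma~\ref{l:cells} now gives \eqref{f:class} and \eqref{f:moments}, since $H_{2*}(S_x,\Z)$ injects into $H_{2*}(P,\Z)$. The top component and the degree can be read off from these formulas. The last equality is Lemma~\ref{l:Par}.
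\end{proof}

\begin{remark}
The proof of Proposition~\ref{p:cell} uses only that $f(x)=0$ and that the germ $f$ is not identically zero. With Lemma~\ref{l:cells} it gives
\[
c_*\bigl([\varphi]\mapsto\chi(F_{x,\varphi})\bigr)=\sum_{k=0}^{r-1}\chi(F_{r-k})\,(1+H)^k\cap[\PP^k]
\quad\text{in }H_{2*}(P,\Z),
\]
even when the singularity is not isolated or the section is not regular.
\end{remark}

\begin{example}
For $f=(w_1^2,w_2^2,w_3^2)$ on $\C^3$, one blow-up resolves the ideal. Here $Y=\PP^2$ and $m=2$, and in a general frame the curves $v_i=0$ are smooth conics meeting transversally. Formula \eqref{f:second} gives $\chi(F_1)=2(3-2)$, $\chi(F_2)=2(2-4)$ and $\chi(F_3)=2\cdot4$. Hence $(\mu_0,\mu_1,\mu_2)=(7,5,1)$ and $\mathfrak M_0=[\PP^2]-4[\PP^1]+7[pt]$. By \eqref{f:first}, $\hat\mu$ equals $1$, $-1$ or $1$ according as the conic $\varphi(v)=0$ has rank $3$, $2$ or $1$. Both results agree with \cite[Example~3.10]{CCMS}.
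\end{example}

\section{The comparison of Hirzebruch--Milnor classes}

In this section $M$ is a nonsingular complex algebraic variety, not necessarily complete, and $E$ and $s$ are algebraic. Homology means Borel--Moore homology with coefficients in $\Q[y]$.

\subsection{Motivic and virtual classes}

Let $T_y^*$ be the multiplicative characteristic class of the series
\[
Q_y(\alpha)=\frac{\alpha(1+y)}{1-e^{-\alpha(1+y)}}-\alpha y .
\]
Its values are invertible, because $Q_y(0)=1$. Brasselet, Sch\"urmann and Yokura \cite{BSY} constructed homomorphisms $T_{y*}:K_0(\mathrm{var}/W)\to H_{2*}(W)$ compatible with proper push-forward and exterior products. The class $T_{y*}(W)=T_{y*}[\mathrm{id}_W]$ equals $T_y^*(TW)\cap[W]$ for nonsingular $W$. Over a point $T_{y*}$ is the genus $\chi_y$, and $\chi_y(\mathbb A^1)=-y$.

For the zero scheme $W'$ of a regular section of a bundle $G$ on a nonsingular variety $W$, put
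\[
T^{\rm vir}_{y*}(W')=\frac{T_y^*(TW)}{T_y^*(G)}\cap[W'],
\qquad
\mathcal M_{y*}(W')=T^{\rm vir}_{y*}(W')-T_{y*}(W').
\]
The second class vanishes when the section is transverse to the zero section.

\subsection{The tautological section}

\begin{theorem}[{\cite[Theorem~4.4]{CCMS}} for complete $M$]\label{t:hirz}
For every regular section $s$ of $E$, with the convention $\PP^{-1}=\emptyset$,
\begin{align}
p_*T_{y*}(X)&=\chi_y(\PP^{r-2})\,T_{y*}(M)+(-y)^{r-1}\,i_*T_{y*}(Z),\label{f:mot}\\
p_*T^{\rm vir}_{y*}(X)&=\chi_y(\PP^{r-2})\,T_{y*}(M)+(-y)^{r-1}\,i_*T^{\rm vir}_{y*}(Z),\label{f:vir}\\
p_*\mathcal M_{y*}(X)&=(-y)^{r-1}\,i_*\mathcal M_{y*}(Z).\label{f:HM}
\end{align}
\end{theorem}

\begin{proof}
For \eqref{f:mot} we argue as in \cite{CCMS}. The map $X\to M$ is Zariski locally trivial over $Z$ and over $M\setminus Z$, with fibres $\PP^{r-1}$ and $\PP^{r-2}$. Hence
\[
[X\to M]=[\PP^{r-2}]\cdot[\mathrm{id}_M]+[\mathbb A^{r-1}]\cdot[Z\to M],
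\]
and we apply $T_{y*}$.

Put $h=c_1(\cO(1))$. The ambient classes of $X$ and $Z$ are dual to $h$ and $c_r(E)$ \cite[Proposition~14.1]{Ful}. So the left side of \eqref{f:vir} minus the right side is
\begin{multline*}
\Delta(M,E)=p_*\Bigl(T_y^*\bigl(T\PP(E^\vee)\bigr)\frac{h}{Q_y(h)}\cap[\PP(E^\vee)]\Bigr)\\
-T_y^*(TM)\Bigl(\chi_y(\PP^{r-2})+(-y)^{r-1}\frac{c_r(E)}{T_y^*(E)}\Bigr)\cap[M],
\end{multline*}
an expression in which $s$ does not appear. It vanishes if $E$ has a transverse section: for such a section $Z$ and $X$ are nonsingular by \eqref{f:sing}, and \eqref{f:vir} coincides with \eqref{f:mot}.

Let $\tau:N\to M$ be the total space of $E$. The tautological section of $\tau^*E$ is transverse to the zero section. Passing from $M$ to $N$ adds the pull-back of $E$ to the classes of both tangent bundles in $\Delta$. Base change and the projection formula therefore give
\[
0=\Delta(N,\tau^*E)=\tau^*\bigl(T_y^*(E)\cap\Delta(M,E)\bigr).
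\]
Pull-back to a vector bundle is an isomorphism in Borel--Moore homology, and $T_y^*(E)$ is invertible. Thus $\Delta(M,E)=0$, which is \eqref{f:vir}. Subtracting \eqref{f:mot} gives \eqref{f:HM}.
\end{proof}

\end{document}
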